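\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of the Tanno theorem in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorova and Rosemann proved that a closed, connected K\"ahler manifold of any
signature on which the Tanno equation has a non-constant solution is, up to scale,
covered by complex projective space with the Fubini--Study metric. We derive this
from two short computations. A conserved quantity along curves shows that the metric
is definite, and a convexity identity along the gradient flow determines the
curvature. Tanno's Riemannian theorem is not used.
\end{abstract}

\maketitle

\section{Introduction}

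\subsection{The equation and the theorem}
Throughout, $(M^{2n},g,J)$, $n\geq1$, is a K\"ahler manifold whose metric may be
indefinite, and $\nabla$ is its Levi-Civita connection. Indices after a comma denote
covariant derivatives. With $\bar f_{,i}=J^\alpha_i f_{,\alpha}$ and
$J_{ij}=g_{i\alpha}J^\alpha_j$, the \emph{Tanno equation} with constant $c\in\R$ is
\begin{equation}\label{eq:tanno}
f_{,ijk}+c\,(2f_{,k}g_{ij}+f_{,i}g_{jk}+f_{,j}g_{ik}
-\bar f_{,i}J_{jk}-\bar f_{,j}J_{ik})=0 .
\end{equation}
The model solutions, for $c=\frac14$, are the first eigenfunctions of the Laplacian
on $(\CP(n),g_{FS})$, where the Fubini--Study metric $g_{FS}$ is normalised to have
holomorphic sectional curvature $1$. We give a new proof of the following result.

\begin{thm}[Fedorova--Rosemann \cite{FR}]\label{thm:main}
Suppose that $M$ is closed and connected and that \eqref{eq:tanno} has a non-constant
smooth solution. Then $c\neq0$, and $(\CP(n),g_{FS},J_{standard})$ is a finite cover
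of $(M,4cg,J)$. In fact, the covering is a holomorphic isometry.
\end{thm}

Apart from elementary differential geometry, the proof needs only the classification
of complex space forms, which is recalled in Section \ref{sec:proof}.

\subsection{Earlier proofs and the Gallot--Tanno equation}
For Riemannian metrics, the case $c>0$ is due to Tanno \cite{Ta} and the case
$c\le0$ to Hiramatu \cite{Hi}. The proof in \cite{FR} attaches to $f$ an
endomorphism $L(f)$ of $\R^2\oplus TM$ and shows that polynomials in $L(f)$ again
come from solutions. This produces a solution for which $L(f)$ is a projector. A
study of its eigenspaces shows that $cg$ is Riemannian, and Tanno's theorem finishes
the argument. For $n\ge2$ the result, including its last sentence, is also
\cite[Theorem 4]{FKMR}, where it is likewise reduced to Tanno's theorem.

Omitting the terms with $J$ in \eqref{eq:tanno} gives the equation studied by Gallot
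\cite{Ga} and Tanno \cite{Ta}. Matveev and Mounoud \cite{MM} treated it in arbitrary
signature. They split the metric cone by the generalised eigenspaces of a parallel
tensor, show that each part of the cone metric is semi-definite by inspecting it at
an extremum, and then apply the Riemannian theorem. A K\"ahler counterpart of the
cone is available from \cite{MR}; see \cite[Section 6]{CEMN} for the tractor point
of view. Carrying the argument of \cite{MM} over to that setting would still require
both the eigenspace decomposition and Tanno's theorem.

The proof below needs neither. From these papers we borrow the transport equation,
its invariant forms (see Remark \ref{rem:origin}), and the idea of \cite{MM} of
evaluating a parallel form at an extremum. We also use the known fact that
$\operatorname{grad}f$ is a nullity direction of the curvature (see
\cite{Ta,CEMN}), and the standard device of differentiating the curvature in such a
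direction by the Bianchi identity. The simplification comes from two formulas which
we have not found in the literature: \eqref{eq:positive}, which gives the signature
directly from the given solution, and \eqref{eq:convex}, which replaces Tanno's
theorem.

\subsection{Notation and organisation}
We write $X=\operatorname{grad}f$, $HY=\nabla_YX$, and $h(Y,Z)=g(HY,Z)$ for the
Hessian. From now on $M$ is closed and connected, and $p$ and $q$ are points where
$f$ attains its maximum and its minimum. At a critical point, $h$ is the matrix of
second partial derivatives in any chart. So, whatever the signature,
\begin{equation}\label{eq:extrema}
df_p=0,\qquad df_q=0,\qquad h_p\le0,\qquad h_q\ge0 .
\end{equation}

Section \ref{sec:zero} rules out $c=0$, and Section \ref{sec:killing} shows that $h$
is hermitian. The two main steps, on the signature and on the curvature, are
Sections \ref{sec:positive} and \ref{sec:curvature}. They are combined in Section
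\ref{sec:proof}.

\section{The constant $c$ cannot vanish}\label{sec:zero}

We repeat the argument of \cite[Section 2]{MM}, which is also used in \cite{FR}.

\begin{thm}\label{thm:zero}
For $c=0$, every solution of \eqref{eq:tanno} on $M$ is constant.
\end{thm}

\begin{proof}
The form $h$ is parallel, so by \eqref{eq:extrema} it is both non-positive and
non-negative. Thus $h=0$. Then $df$ is parallel, and it vanishes at $p$.
\end{proof}

\section{For $c=1$ the Hessian of a solution is hermitian}\label{sec:killing}

In Sections \ref{sec:killing}--\ref{sec:curvature}, $f$ is a non-constant solution
of \eqref{eq:tanno} with $c=1$. Without indices, the equation reads
\begin{equation}\label{eq:H}
(\nabla_ZH)Y=-2g(X,Z)Y-g(X,Y)Z-g(Y,Z)X-g(JX,Y)JZ-g(JZ,Y)JX .
\end{equation}
Taking the scalar product with $Y$ gives
\begin{equation}\label{eq:h}
(\nabla_Zh)(Y,Y)=-2\bigl(df(Z)\,g(Y,Y)+df(Y)\,g(Y,Z)+df(JY)\,g(JY,Z)\bigr).
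\end{equation}

\begin{lem}\label{lem:killing}
The field $K=JX$ is Killing. Equivalently, $h(JY,Z)=-h(Y,JZ)$ for all $Y,Z$.
\end{lem}

\begin{proof}
Put $s=\mathcal L_Kg$, so that $s(Y,Z)=-h(Y,JZ)-h(JY,Z)$. The right-hand side of
\eqref{eq:h} is unchanged under $Y\mapsto JY$. Hence $\nabla_Zh$ is hermitian for
every $Z$, which means $\nabla s=0$. It follows that
$\mathcal L_K\Gamma^i_{jk}=\frac12g^{il}(s_{lj,k}+s_{lk,j}-s_{jk,l})=0$, so the flow
of $K$ preserves $\nabla$. It also preserves $f$, because $df(K)=g(X,JX)=0$.
Therefore it preserves $df$ and $\nabla h$.

By \eqref{eq:h} we have the identity of cubic forms
$(\nabla_Yh)(Y,Y)=-4\,df(Y)\,g(Y,Y)$. Applying $\mathcal L_K$ to it gives
$df(Y)\,s(Y,Y)=0$ for all $Y$. Thus $s$ vanishes at any point where $df\ne0$. Being
parallel, it vanishes everywhere.
\end{proof}

\section{A non-constant solution with $c=1$ forces $g$ to be Riemannian}
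\label{sec:positive}

The first main step is

\begin{thm}\label{thm:positive}
The metric $g$ is positive definite.
\end{thm}

Let $\gamma:[0,1]\to M$ be any piecewise smooth curve. Put $Z=\dot\gamma$ and let a
prime denote the covariant derivative along $\gamma$. For functions $a,b$ and a
vector field $Y$ along $\gamma$, consider the system
\begin{equation}\label{eq:transport}
a'=g(Y,Z),\qquad b'=g(Y,JZ),\qquad Y'=-aZ-bJZ .
\end{equation}
It is linear, so any value of $(a,b,Y)$ at one instant extends to a solution on all
of $[0,1]$.

\begin{lem}\label{lem:integrals}
For each solution of \eqref{eq:transport}, the following two functions are constant:
\[
N=a^2+b^2+g(Y,Y),\qquad Q=h(Y,Y)+2\,df(aY-bJY)+2fN .
\]
\end{lem}

\begin{proof}
First, $\frac12N'=a\,g(Y,Z)+b\,g(Y,JZ)-g(Y,aZ+bJZ)=0$. Next, put $U=aY-bJY$. Then
\[
U'=g(Y,Z)Y+g(JY,Z)JY-(a^2+b^2)Z ,
\]
so \eqref{eq:h} says that $(\nabla_Zh)(Y,Y)=-2\,df(U')-2N\,df(Z)$. Moreover, Lemma
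\ref{lem:killing} gives $h(Y',Y)=-h(Z,U)$. Hence
\[
Q'=(\nabla_Zh)(Y,Y)+2h(Y',Y)+2h(Z,U)+2\,df(U')+2N\,df(Z)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $x\in M$ and $v\in T_xM$. Choose a curve from $q$ through $x$ to $p$, and solve
\eqref{eq:transport} with $(a,b,Y)=(0,0,v)$ at $x$. Then $N=g(v,v)$. Equating the
values of $Q$ at the two ends and using \eqref{eq:extrema}, we get
\begin{equation}\label{eq:positive}
2\bigl(f(p)-f(q)\bigr)\,g(v,v)
=h_q\bigl(Y(0),Y(0)\bigr)-h_p\bigl(Y(1),Y(1)\bigr)\ \ge\ 0 .
\end{equation}
Since $f(p)>f(q)$, the form $g$ is positive semi-definite. It is non-degenerate, so
it is positive definite.
\end{proof}

\begin{rem}\label{rem:origin}
System \eqref{eq:transport} is parallel transport in the K\"ahler cone of \cite{MR},
written on $M$, and $N$ is the cone metric. In the variables $(-a,b,Y)$, the
function $-Q$ is the quadratic form of the matrix $L(f)$ of \cite{FR}. This explains
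where Lemma \ref{lem:integrals} comes from, but neither interpretation is needed.
\end{rem}

\section{The holomorphic sectional curvature is constant}\label{sec:curvature}

The second main step is

\begin{thm}\label{thm:curvature}
The metric $g$ has constant holomorphic sectional curvature $4$.
\end{thm}

Let $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, and let
\[
R_0(Y,Z)V=g(Z,V)Y-g(Y,V)Z+g(JZ,V)JY-g(JY,V)JZ+2g(Y,JZ)JV
\]
be the K\"ahler curvature tensor of constant holomorphic sectional curvature $4$. We
must show that $W=R-R_0$ vanishes. We regard $W$ as a $2$-form with values in
$\operatorname{End}TM$. For such a form $T$ and an endomorphism $A$, put
\[
(A\cdot T)(Y,Z)=T(AY,Z)+T(Y,AZ).
\]
By Theorem \ref{thm:positive}, $g$ induces a positive definite scalar product
$\langle\ ,\ \rangle$ on tensors. The map $T\mapsto H\cdot T$ is self-adjoint: in an
orthonormal basis with $He_i=\lambda_ie_i$, it multiplies $T(e_i,e_j)$ by
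$\lambda_i+\lambda_j$.

\begin{lem}\label{lem:convex}
The function $|W|^2$ satisfies
\begin{equation}\label{eq:convex}
X\bigl(X|W|^2\bigr)=8\,|X|^2|W|^2+4\,|H\cdot W|^2 .
\end{equation}
\end{lem}

\begin{proof}
By the Ricci identity and \eqref{eq:H},
\begin{align*}
R(Y,Z)X&=(\nabla_YH)Z-(\nabla_ZH)Y\\
&=g(X,Z)Y-g(X,Y)Z-g(JX,Z)JY+g(JX,Y)JZ+2g(Y,JZ)JX ,
\end{align*}
which is $R_0(Y,Z)X$. So $W(Y,Z)$ annihilates $X$. It commutes with $J$, so it also
annihilates $JX$. The pair symmetry of curvature tensors now gives
\begin{equation}\label{eq:nullity}
W(X,\cdot)=W(JX,\cdot)=0 .
\end{equation}
Differentiating $W(X,\cdot)=0$, we find $(\nabla_YW)(X,Z)=-W(HY,Z)$. As $R_0$ is
parallel, $W$ satisfies the second Bianchi identity, whence
\[
(\nabla_XW)(Y,Z)=(\nabla_YW)(X,Z)-(\nabla_ZW)(X,Y)=-(H\cdot W)(Y,Z).
\]
Setting $Z=X$ in \eqref{eq:H} gives
$(\nabla_XH)Y=-2\bigl(|X|^2Y+g(X,Y)X+g(JX,Y)JX\bigr)$. By \eqref{eq:nullity}, this
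implies $(\nabla_XH)\cdot W=-4|X|^2W$. Therefore
\[
\nabla_X(\nabla_XW)=-(\nabla_XH)\cdot W-H\cdot\nabla_XW=4|X|^2W+H\cdot(H\cdot W).
\]
Substitute both derivatives into
$X(X|W|^2)=2\langle\nabla_X(\nabla_XW),W\rangle+2|\nabla_XW|^2$. Since
$\langle H\cdot(H\cdot W),W\rangle=|H\cdot W|^2$, the result is \eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
As $M$ is closed, each integral curve of $X$ is defined on all of $\R$, and $|W|^2$
is bounded along it. By \eqref{eq:convex}, $|W|^2$ is also convex along it, and is
therefore constant. So the left-hand side of \eqref{eq:convex} vanishes on $M$, and
$W=0$ wherever $X\neq0$. Such points are dense, because the non-zero Killing field
$JX$ cannot vanish on a non-empty open subset of the connected manifold $M$. Hence
$W=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Theorem \ref{thm:zero} gives $c\ne0$. Passing from $g$ to $cg$ keeps $\nabla$ and
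multiplies $g_{ij}$ and $J_{ij}$ by $c$, so $f$ solves the Tanno equation of $cg$
with constant $1$. By Theorems \ref{thm:positive} and \ref{thm:curvature}, $4cg$ is
a Riemannian K\"ahler metric of constant holomorphic sectional curvature $1$. It is
complete because $M$ is closed.

A complete, simply connected Riemannian K\"ahler manifold of real dimension $2n$ and
constant holomorphic sectional curvature $1$ is holomorphically isometric to
$(\CP(n),g_{FS},J_{standard})$ \cite[Chapter IX, \S7]{KN}. This is therefore the
universal cover of $(M,4cg,J)$, and the covering is finite since $\CP(n)$ is compact.
Finally, a holomorphic automorphism of $\CP(n)$ is induced by a linear map of
$\mathbb C^{n+1}$, and any eigenvector gives a fixed point. So the only deck
transformation is the identity. \qed

\end{document}
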